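\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\is}{\vcentcolon\equiv}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\bn}{\mathsf{b}}
\newcommand{\tame}{\mathsf{tame}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Baire}{\mathbb{B}}

\begin{document}

\title{Products of Locales in Predicative Univalent Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In a topos, locales have finite limits and the nuclei on a frame form a frame.
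  Without resizing axioms, no general construction of either is known. For
  products, this is an old problem of formal topology. We show that no such
  construction exists. We give a model of univalent type theory in which two
  nuclei on the initial frame have no join, two sublocales of the one-point
  locale have no product, equalizers fail to exist, and a sublocale of the
  rationals has no product with the Baire locale. The model has $W$-types,
  pushouts and quotients, and satisfies countable choice and weak excluded
  middle. It also shows that products of arbitrary formal topologies cannot be
  constructed in Martin-L\"of type theory, or in constructive set theory with the
  regular extension axiom.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The category of locales has finite limits, and the nuclei on a frame form a frame
in their own right \cite{Isb72,Joh82}. Both facts are proved by closing an element
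under several conditions at once, the closure being the meet of everything above
it that satisfies them. These proofs are valid in any topos, and in univalent type
theory with propositional resizing.

Arrieta, Escard\'o and Tosun \cite{AET} develop locale theory without resizing,
using large and locally small frames with small bases; see also \cite{Tos26}. They
build the frame of Scott continuous nuclei by hand, and leave open whether
arbitrary nuclei form a frame. The same difficulty is much older in formal
topology \cite{Sam87}, where it concerns products. Inductively generated formal
topologies have products \cite{CSSV,Acz06}, but the restriction to them is a
real one \cite{CSSV,Cur10}. To our knowledge, it has remained open whether two
arbitrary formal topologies have a product.

We answer both questions in the negative. We construct a model of univalent type
theory in which the following statements are true (Theorem~\ref{thm:main}).
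\begin{enumerate}
  \item On every locale that has a small basis and a point, there are two nuclei
    with no join.
  \item Two sublocales of the one-point locale have no product. There is also an
    overt counterexample, so asking for a positivity predicate does not help.
  \item Two maps between locales with countable bases have no equalizer.
  \item A sublocale of the rationals has no product with the Baire locale. Thus it
    is not enough for one of the two factors to be inductively generated.
\end{enumerate}
The missing limits do not exist even among locales that are not required to have
small bases. The universes of the model are closed under $W$-types, pushouts,
truncations and quotients. Countable choice and weak excluded middle hold, so that
even the type of $\neg\neg$-stable propositions is small. The failure of products
carries over to formal topology, both in Martin-L\"of type theory and in the set
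theory $\mathsf{CZF}+\mathsf{REA}$ (Theorems \ref{thm:mltt} and~\ref{thm:czf}).

The truth values in presheaves on a linear order form a complete chain. We choose
the order so that this chain has \emph{gaps}: elements that can be approached, from
either side, only by sequences of inaccessible length. The first universe consists
of the presheaves that have small values and do not vary near the gaps. A small
family cannot reach a gap, and this makes the universe closed under the predicative
type formers. Nuclei, however, are large objects. Two of them can take turns
pushing a truth value upwards, so that their least common fixed point is a gap.

Kripke models in which each set eventually stops changing were used by Lubarsky
\cite{Lub05} to separate constructive set theories, and our universe is in the same
spirit. We carve it out of Shulman's models \cite{Shu19}. The closest independence
results that we know are those of Curi \cite{Cur10}, and of de~Jong and Escard\'o
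\cite{dJE23} together with Uemura \cite{Uem19}. They show that certain frames
cannot be proved to be small or to have small presentations, and do not address
the existence of limits. Items (3) and (4) exploit Isbell's observation that dense
sublocales have dense intersection, even when they share no points \cite{Isb72}.

The paper is arranged as follows. Sections \ref{sec:foundations}
and~\ref{sec:locales} fix the type theory and the notion of locale. In
Section~\ref{sec:gap}, we state one axiom and derive (1)--(4) from it inside type
theory. In Section~\ref{sec:tame}, we construct the universe, and in
Section~\ref{sec:model} we verify the axiom. Section~\ref{sec:formal} treats formal
topologies.

\section{Foundations}\label{sec:foundations}

Our type theory is that of \cite[Section~2]{AET}. It is intensional Martin-L\"of
type theory with univalent universes $\UU_0 : \UU_1 : \cdots$, propositional
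truncations $\|-\|$, and set replacement. Logical connectives apply to
propositions, and ``there exists'' is truncated. A type is \emph{small} if it is
equivalent to a type in $\UU_0$. We write $\Omega$ for the type of propositions in
$\UU_0$.

When we say that a universe is closed under $W$-types, pushouts or truncations, we
mean closure up to equivalence. Set quotients are $0$-truncated coequalizers, and
closure under them gives set replacement \cite[Section~3]{dJE23}.

\begin{definition}[Choice and weak excluded middle]
  A type $A$ is \emph{projective} if $\prod_{a:A}\|B(a)\|$ implies
  $\|\prod_{a:A}B(a)\|$, for families $B$ in any given universe.
  \emph{Countable choice} says that $\Nat$ is projective. \emph{Weak excluded
  middle} says that $\neg p\vee\neg\neg p$ for every proposition~$p$.
\end{definition}

Our metatheory is $\mathsf{ZFC}$ with a proper class of inaccessible cardinals. We
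rely on the following result.

\begin{theorem}[{Shulman \cite[Theorem~11.2]{Shu19}}]\label{thm:shulman}
  Let $\mathcal E$ be a Grothendieck $\infty$-topos, and let
  $\lambda_0<\lambda_1<\cdots$ be sufficiently large inaccessible cardinals. Then
  $\mathcal E$ is presented by a model of Martin-L\"of type theory with $W$-types,
  pushouts, truncations and univalent universes $\VV_0 : \VV_1 : \cdots$. The
  universe $\VV_n$ classifies the relatively $\lambda_n$-compact morphisms, contains
  $\mathbf 0$, $\mathbf 1$ and $\Nat$, and is closed under $\Sigma$, $\Pi$, identity
  types and binary sums.
\end{theorem}

In this model, type formers are interpreted by the corresponding
$\infty$-categorical constructions, and morphisms between types are represented by
terms. In particular, a closed proposition has an element as soon as it denotes the
terminal object.

We only use presheaves of spaces on a poset, whose elements we call \emph{worlds}.
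Propositions are then down-sets of worlds and obey Kripke semantics: $\vee$ and
$\exists$ are evaluated at the present world $w$, while $\to$ and $\forall$ range
over all worlds $v\le w$.

\section{Locales}\label{sec:locales}

\begin{definition}[Locale]
  A \emph{frame} is a set in $\UU_1$ with an $\Omega$-valued partial order, finite
  meets, and joins of small families over which binary meets distribute. The
  category $\Loc$ of \emph{locales} is the opposite of the category of frames. We
  write $\opens X$ for the frame of a locale $X$, and $f^*$ for the homomorphism of
  a map~$f$. A \emph{small basis} is a small family of opens such that every open is
  the join of the members below it.
\end{definition}

The one-point locale $\pt$ has frame $\Omega$, and a \emph{point} of $X$ is a map
$\pt\to X$. If $X$ has a small basis, then $\opens X$ has a Heyting implication
$\Rightarrow$, and every frame homomorphism $f^*$ out of $\opens X$ has a right
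adjoint $f_*$ \cite[Section~5]{AET}.

A \emph{nucleus} is an inflationary and idempotent endomap of a frame that preserves
binary meets. Nuclei are ordered pointwise. The fixed points of a nucleus $j$ on $X$
form the frame of a \emph{sublocale} $X_j\to X$. A small basis of $X$ is carried to
one of $X_j$, and if $j\le k$ then $X_k\to X$ factors through $X_j$. We use the same
name for an open of $X$ and for its restriction to a sublocale.

For an open $z$, the nucleus $z\vee(-)$ gives the \emph{closed} sublocale
$X\setminus z$. A map $f$ into $X$ factors through it if and only if $f^*(z)=0$.

\begin{lemma}\label{lem:boolean}
  Let $u$ be an open of a locale with a small basis, and let $\bn_u$ be the nucleus
  $v\mapsto((v\Rightarrow u)\Rightarrow u)$. A nucleus $j$ satisfies $j\le\bn_u$ if
  and only if $j(u)=u$.
\end{lemma}
\begin{proof}
  If $j\le\bn_u$ then $j(u)\le\bn_u(u)=u$. If $j(u)=u$, then
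  $j(v)\wedge(v\Rightarrow u)\le j(v\wedge(v\Rightarrow u))\le u$ for all $v$.
\end{proof}

Every locale determines a nucleus on $\Omega$, namely that of its image in $\pt$.

\begin{definition}[Support]
  For a locale $X$ and $p:\Omega$, let $p_X$ be the join of the family indexed by
  $p$ with constant value $1$. The \emph{support} of $X$ is the map
  $\nu_X:\Omega\to\Omega$ given by
  \[ \nu_X(p)\ \is\ (1\le p_X). \]
\end{definition}

This is the place where we use that the order of a frame has small truth values.

\begin{lemma}\label{lem:support}
  Let $X$ and $Y$ be locales.
  \begin{enumerate}
    \item $\nu_X$ is a nucleus, and $(\nu_X(p))_X\le p_X$.
    \item If there is a map $X\to Y$, then $\nu_Y\le\nu_X$.
    \item For a nucleus $j$ on $\Omega$, the support of $\pt_j$ is $j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The map $p\mapsto p_X$ is a frame homomorphism with right adjoint
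  $u\mapsto(1\le u)$, which gives (1). Frame homomorphisms send $p_Y$ to $p_X$, which
  gives (2). In $\pt_j$, the open $p_{\pt_j}$ is $j(p)$, which gives (3).
\end{proof}

\section{The gap axiom}\label{sec:gap}

All of our counterexamples come from one sequence of nuclei on $\Omega$.

\begin{definition}[Interpolant]
  Let $(j_i)_{i:\Nat}$ be a sequence of nuclei on $\Omega$. A proposition $q:\Omega$
  is \emph{stable} if $j_i(q)=q$ for all $i$. An \emph{interpolant} for $p:\Omega$ is
  a proposition $m:\Omega$ with the following properties.
  \begin{enumerate}[label={$(\mathsf{I\arabic*})$}, leftmargin=4em]
    \item\label{I1} $p$ implies $m$.
    \item\label{I2} For each $n$, if $j_i(m)$ holds for all $i\ne n$, then $m$ holds.
    \item\label{I3} $m$ implies every stable proposition that is implied by $p$.
  \end{enumerate}
\end{definition}

With resizing, the meet of the stable propositions above $p$ is an interpolant.

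\begin{definition}[Gap axiom]
  The \emph{gap axiom} provides a sequence of nuclei on $\Omega$ for which it is
  false that every $p:\Omega$ has some interpolant.
\end{definition}

\begin{convention}
  Throughout this section we assume the gap axiom and fix its sequence $(j_i)$. We
  let $\CC$ be any full subcategory of $\Loc$ that contains the locales with small
  bases.
\end{convention}

Condition \ref{I2} holds whenever $m$ is fixed by both $j_0$ and $j_1$, because every
$n$ differs from $0$ or from $1$.

\begin{lemma}\label{lem:criterion}
  No locale $E$ has both of the following properties.
  \begin{enumerate}[label=(\alph*)]
    \item For every $p$, the proposition $\nu_E(p)$ satisfies \ref{I2}.
    \item For every stable $q$, there is a map $Z\to E$ from a locale with
      $\nu_Z(q)=q$.
  \end{enumerate}
  Moreover, (a) holds if $E$ has maps to $\pt_{j_0}$ and to $\pt_{j_1}$.
\end{lemma}
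\begin{proof}
  Given (a) and (b), we claim that $\nu_E(p)$ is an interpolant for $p$. Condition
  \ref{I1} is inflationarity and \ref{I2} is (a). If $q$ is stable and $p\le q$, then
  $\nu_E(p)\le\nu_E(q)\le\nu_Z(q)=q$, which is \ref{I3}. This contradicts the gap
  axiom. For the last claim, Lemma~\ref{lem:support} gives $j_0,j_1\le\nu_E$, so both
  nuclei fix $\nu_E(p)$.
\end{proof}

\subsection{Joins of nuclei}

\begin{theorem}\label{thm:joins}
  On every locale $X$ with a small basis and a point, there are two nuclei that have
  no least upper bound.
\end{theorem}
\begin{proof}
  Let $x$ be the point. Since $x^*(p_X)=p$, the map $x^*$ is surjective, and so
  $x^*x_*$ is the identity. Put $k_i\is x_*\circ j_i\circ x^*$ for $i=0,1$. These are
  nuclei. Suppose that they have a join $k$, and for $p:\Omega$ put
  $m\is x^*(k(p_X))$.

  We have $p=x^*(p_X)\le m$. The open $k(p_X)$ is fixed by $k_i$, and applying $x^*$
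  to this equation gives $j_i(m)=m$ for $i=0,1$. Finally, let $q\ge p$ be stable and
  put $u\is x_*(q)$. Then $p_X\le u$, and $u$ is fixed by $k_0$ and $k_1$. By
  Lemma~\ref{lem:boolean} we get $k\le\bn_u$, so $k(u)=u$ and $m\le x^*(u)=q$. Hence
  every $p$ has an interpolant, a contradiction.
\end{proof}

\subsection{Products}

\begin{theorem}\label{thm:products}
  The locales $\pt_{j_0}$ and $\pt_{j_1}$ have no product in $\CC$.
\end{theorem}
\begin{proof}
  Suppose that $E$ is a product. Its projections give condition (a) of
  Lemma~\ref{lem:criterion}. Let $q$ be stable. By Lemma~\ref{lem:boolean} we have
  $j_0,j_1\le\bn_q$. So $\pt_{\bn_q}$ maps to both factors, and hence to $E$. Its
  support is $\bn_q$, which fixes $q$. This gives condition (b).
\end{proof}

A locale $X$ is \emph{overt} if $p\mapsto p_X$ has a left adjoint. Overt locales
correspond to formal topologies with a positivity predicate. To make our example
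overt, we adjoin a dense open point.

\begin{definition}[Cone]
  For a nucleus $j$ on $\Omega$, the \emph{cone} $C(j)$ is the locale whose frame is
  the subframe of $\Omega\times\opens{\pt_j}$ consisting of the pairs $(r,u)$ with
  $u\le j(r)$. We write $o$ for the open $(\top,j(\bot))$.
\end{definition}

We have $p_{C(j)}=(p,j(p))$, so the first projection is left adjoint to
$p\mapsto p_{C(j)}$ and the cone is overt. The opens $o$ and $1$ form a basis, since
$(r,u)$ is the join of an $r$-indexed family of copies of $o$ and an
$(r\wedge u)$-indexed family of copies of $1$. The closed sublocale
$C(j)\setminus o$ is $\pt_j$. If $j\le k$, then $(r,u)\mapsto(r,k(u))$ defines a map
$C(k)\to C(j)$ that pulls $o$ back to $o$.

\begin{theorem}\label{thm:overt}
  The cones $C(j_0)$ and $C(j_1)$ have no product in any full subcategory of $\Loc$
  that contains the overt locales with small bases.
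\end{theorem}
\begin{proof}
  Suppose that $Y$ is a product, with projections $\pi_0$ and $\pi_1$. Put
  $z\is\pi_0^*(o)\vee\pi_1^*(o)$ and $E\is Y\setminus z$. The projections restrict to
  maps from $E$ to $\pt_{j_0}$ and $\pt_{j_1}$. For stable $q$, the maps
  $C(\bn_q)\to C(j_i)$ induce a map $C(\bn_q)\to Y$ that pulls $z$ back to $o$. It
  therefore restricts to a map $\pt_{\bn_q}\to E$. This contradicts
  Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Equalizers and the Baire locale}

Let $T$ be the type of lists of natural numbers. We write $\varepsilon$ for the empty
list, $tn$ for $t$ extended by $n$, and $|t|$ for the length of $t$. Let $[t]$ be the
set of lists that have $t$ as a prefix, and put
\[ N(t,m)\ \is\ \{t\}\cup\bigcup_{n\ge m}[tn]. \]
Call $V:T\to\Omega$ \emph{open} if for every $t\in V$ there exists $m$ with
$N(t,m)\subseteq V$. The opens form a locale $Q$, and the sets $N(t,m)$ form a
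countable basis. Coding $(n_1,\dots,n_k)$ by $0^{n_1}1\cdots0^{n_k}1000\cdots$
identifies $T$ with the space of eventually zero binary sequences, so $Q$ is a form of
the rationals.

Each $[t]=N(t,0)$ is open and decidable, and its complement is open too. The opens
\[ O_n\ \is\ \bigcup_{|t|=n}[t] \]
form a decreasing sequence with $O_0=1$. For $p:\Omega$, the open $p_Q$ is the
constant predicate with value $p$.

Using a bijection between $\Nat$ and $T$, we index our nuclei by $T$. For an open
$V$, let $c(V)$ be the interior of $\{t\mid j_t(V(t))\}$, that is, the union of the
basic opens contained in this set. Then $c$ is a nucleus, because each $j_t$ is one
and the interior preserves binary meets. Let $X\is Q_c$. For opens $V$ and $V'$
of~$Q$,
\begin{equation}\label{eq:order}
  V\le V'\text{ in }X
  \quad\text{if and only if}\quad
  j_t(V'(t))\text{ holds for every }t\in V.
\end{equation}

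\begin{lemma}\label{lem:sound}
  Let $f:E\to X$ be a map with $f^*(O_n)=1$ for all $n$. Then $\nu_E(p)$ satisfies
  \ref{I2} for every $p$.
\end{lemma}
\begin{proof}
  Put $m\is\nu_E(p)$. Fix $s:T$, and suppose that $j_t(m)$ holds for all $t\ne s$. The
  list $s$ does not belong to $O_{|s|+1}$, so $O_{|s|+1}\le m_Q$ in $X$
  by~\eqref{eq:order}. Applying $f^*$ and Lemma~\ref{lem:support}(1), we get
  $1\le m_E\le p_E$. This says that $m$ holds.
\end{proof}

\begin{lemma}\label{lem:test}
  For every stable $q$ there is a sublocale $Z_q$ of $X$, with a small basis, such
  that $\nu_{Z_q}(q)=q$ and $[t]=\bigvee_n[tn]$ in $Z_q$ for every $t$. In particular,
  $O_n=1$ in $Z_q$ for every $n$.
\end{lemma}
\begin{proof}
  Put $u\is q_Q$ and $Z_q\is Q_{\bn_u}$. Stability gives $c(u)=u$. Hence $c\le\bn_u$,
  and $Z_q$ is a sublocale of $X$. The proposition $\nu_{Z_q}(q)$ says that
  $\bn_u(u)=1$, that is, $u=1$. This is equivalent to $q$.

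  Let $D\is\bigcup_n[tn]$. It remains to show $[t]\subseteq\bn_u(D)$, or equivalently
  $[t]\cap(D\Rightarrow u)\subseteq u$. Let $r$ belong to the left-hand side. That set
  is open, so it contains $rn$ for some $n$. The list $rn$ properly extends $t$, so it
  lies in $D$ and hence in $u$. Thus $q$ holds, and $r\in u$. The last claim follows
  by induction on $n$.
\end{proof}

Let $S$ be the locale whose opens are the upward closed predicates on $\Nat$. It has a
countable basis. Maps $Y\to S$ correspond to decreasing sequences $(a_n)$ in
$\opens Y$ with $a_0=1$, the frame homomorphism being
$U\mapsto\bigvee_{n\in U}a_n$.

\begin{theorem}\label{thm:equalizers}
  The two maps $X\to S$ given by the sequence $(O_n)$ and by the constant sequence
  $1$ have no equalizer in $\CC$.
\end{theorem}
\begin{proof}
  An equalizer $E\to X$ would satisfy condition (a) of Lemma~\ref{lem:criterion} by
  Lemma~\ref{lem:sound}. By Lemma~\ref{lem:test}, each $Z_q\to X$ equalizes the two
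  maps and so factors through $E$. This gives condition (b).
\end{proof}

The \emph{Baire locale} $\Baire$ is presented by generators $y_t$, for $t:T$, and the
relations
\[ y_\varepsilon=1,\qquad y_t=\bigvee_n y_{tn},\qquad
   y_{tn}\wedge y_{tn'}=0\quad(n\ne n'). \]
It is inductively generated and has the countable basis $(y_t)$. Given $W$-types and
countable choice, it is constructed in the usual way from Brouwer trees.

\begin{theorem}\label{thm:baire}
  The locales $X$ and $\Baire$ have no product in $\CC$.
\end{theorem}
\begin{proof}
  Suppose that $Y$ is a product, with projections $\pi_0$ and $\pi_1$. Put
  \[ z\ \is\ \bigvee_{t:T}\pi_0^*(T\setminus[t])\wedge\pi_1^*(y_t),
     \qquad E\ \is\ Y\setminus z. \]
  In $E$ we have $\pi_1^*(y_t)\le\pi_0^*([t])$. Since $\bigvee_{|t|=n}y_t=1$, it
  follows that $\pi_0^*(O_n)=1$ in $E$. So Lemma~\ref{lem:sound} gives condition (a)
  of Lemma~\ref{lem:criterion}.

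  For stable $q$, Lemma~\ref{lem:test} shows that $y_t\mapsto[t]$ defines a map
  $Z_q\to\Baire$. Together with $Z_q\to X$, it induces a map $Z_q\to Y$. This map pulls
  $z$ back to $0$, so it factors through $E$. This gives condition (b).
\end{proof}

\section{The universe of tame presheaves}\label{sec:tame}

We now work in the metatheory. Fix an inaccessible cardinal $\kappa$, and call a space
\emph{$\kappa$-small} if it is equivalent to a Kan complex with fewer than $\kappa$
simplices.

Let $K$ consist of the ordinals below $\kappa$ followed by a reversed copy of them:
\[ 0<1<\cdots<\beta<\cdots\quad\cdots<\alpha^*<\cdots<1^*<0^*. \]
Our poset of worlds is $P=\mathbb Z\times K$, ordered lexicographically. We call
$\{b\}\times K$ the $b$-th \emph{block}. We apply Theorem~\ref{thm:shulman} to the
$\infty$-topos $\PSh(P)$, with $\lambda_0>\kappa$. The value of $\VV_0$ at a world $w$
is then the space of presheaves on $\dn w$ with $\lambda_0$-small values.

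For $\alpha<\kappa$, write $v\sim_\alpha v'$ if $v=v'$, or if both worlds lie in one
of the intervals from $(b,\alpha)$ to $(b,\alpha^*)$. On $\dn w$, this equivalence
relation has fewer than $\kappa$ classes. Each class is an interval with a least and a
greatest element.

\begin{definition}[Tame presheaf]
  A presheaf $A$ on $\dn w$ is \emph{$\alpha$-constant} if the restriction map
  $A(v')\to A(v)$ is an equivalence whenever $v\le v'$ and $v\sim_\alpha v'$. It is
  \emph{$\alpha$-tame} if, in addition, all its values are $\kappa$-small. It is
  \emph{tame} if it is $\alpha$-tame for some $\alpha<\kappa$.
\end{definition}

An $\alpha$-tame presheaf is $\beta$-tame for every $\beta\ge\alpha$, and its
restrictions to smaller worlds are $\alpha$-tame.

\begin{lemma}\label{lem:closure}
  For fixed $w$ and $\alpha$, the $\alpha$-tame presheaves are closed in
  $\PSh(\dn w)$ under finite limits, countable colimits, truncations, dependent
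  products and $W$-types.
\end{lemma}
\begin{proof}
  Let $\rho:\dn w\to P'$ be the quotient by $\sim_\alpha$, and let $\sigma$ send each
  class to its least element. Then $\sigma\dashv\rho$ and $\rho\sigma=\mathrm{id}$.
  Hence precomposition $\rho^*:\PSh(P')\to\PSh(\dn w)$ is fully faithful, with left
  adjoint $\sigma^*$. The unit at $A$ consists of the restriction maps
  $A(v)\to A(\sigma\rho v)$. So the essential image of $\rho^*$ consists of the
  $\alpha$-constant presheaves.

  The functor $\rho^*$ preserves limits, colimits and truncations, since these are
  computed pointwise. It preserves dependent products, since it is fully faithful and
  its left adjoint preserves pullbacks. It therefore commutes with polynomial functors
  and with their transfinite initial chains, and so it preserves $W$-types.

  It remains to see that the presheaves on $P'$ with $\kappa$-small values are closed
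  under these operations. This holds because $|P'|<\kappa$ and $\kappa$ is
  inaccessible. Indeed, the values of a dependent product are $\kappa$-small limits of
  $\kappa$-small spaces. For a $W$-type, the polynomial functor preserves
  $\mu$-filtered colimits for some regular $\mu<\kappa$, so the initial chain has
  converged by stage $\mu$.
\end{proof}

Given $B\to A$ in $\PSh(\dn w)$ and an element $a\in A(v)$, the \emph{fibre} $B_a$ is a
presheaf on $\dn v$. The next lemma is the reason for making the blocks so long.

\begin{lemma}\label{lem:uniform}
  If $A$ is tame and every fibre of $B\to A$ is tame, then $B$ is tame.
\end{lemma}
\begin{proof}
  Let $A$ be $\alpha$-tame, and let $R$ be the set of greatest elements of the
  $\sim_\alpha$-classes of $\dn w$. There are fewer than $\kappa$ pairs consisting of
  some $r\in R$ and a component of $A(r)$. Since $\kappa$ is regular, there is one
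  $\beta\ge\alpha$ such that $B_a$ is $\beta$-tame for all $r\in R$ and $a\in A(r)$.

  Every element of $A$, at any world, is homotopic to a restriction of such an $a$. So
  all fibres are $\beta$-tame. If $v\le v'$ and $v\sim_\beta v'$, then $B(v')\to B(v)$
  lies over the equivalence $A(v')\to A(v)$ and is an equivalence on fibres. Hence it is
  an equivalence. Finally, $B(v)$ is $\kappa$-small, because it maps to the
  $\kappa$-small space $A(v)$ with $\kappa$-small fibres.
\end{proof}

The tame presheaves form a subobject of $\VV_0$, and hence determine a predicate
$\tame$ on $\VV_0$ in the model.

\begin{definition}[The tame model]
  The \emph{tame model} has the types and terms of Shulman's model of $\PSh(P)$, and
  the universes
  \[ \UU_0\ \is\ \sum_{A:\VV_0}\tame(A),\qquad \UU_n\ \is\ \VV_n\quad(n\ge1), \]
  where $\UU_0$ is decoded by the first projection.
\end{definition}

\begin{theorem}\label{thm:model}
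  The tame model is a model of the type theory of Section~\ref{sec:foundations}, and
  its universes are closed under $W$-types, pushouts, truncations and set quotients.
\end{theorem}
\begin{proof}
  We have $\UU_0:\UU_1$, and $\UU_0$ is univalent because it is a subtype of $\VV_0$.
  Each closure property of $\UU_0$ amounts to a closed proposition, such as
  \[ \prod_{A:\VV_0}\ \prod_{B:A\to\VV_0}\tame(A)\to
     \Big(\prod_{a:A}\tame(B(a))\Big)\to\tame\Big(\prod_{a:A}B(a)\Big), \]
  and may be checked at each world $w$. There, the hypotheses say that $A$ is a tame
  presheaf on $\dn w$ and that $B\to A$ has tame fibres. By Lemma~\ref{lem:uniform},
  the presheaves $A$ and $B$ are $\alpha$-tame for a single $\alpha$. By
  Lemma~\ref{lem:closure}, so is the dependent product.

  The same argument applies to $\Sigma$-types, $W$-types, identity types, sums,
  pushouts and truncations. The types $\mathbf 0$, $\mathbf 1$ and $\Nat$ are constant
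  presheaves, and lists are defined from $\Nat$ and $\Sigma$. Pairing a code in $\VV_0$
  with its proof of tameness gives a code in $\UU_0$ with the same decoding. Types that
  mix $\UU_0$ with higher universes are formed through the first projection.

  Each $\VV_n$ is closed under $W$-types, pushouts and truncations by the size argument
  in Lemma~\ref{lem:closure}, with $\lambda_n$ and $P$ in place of $\kappa$ and $P'$.
  Set quotients and set replacement follow, as recalled in
  Section~\ref{sec:foundations}.
\end{proof}

\begin{lemma}\label{lem:choice}
  The tame model satisfies weak excluded middle and countable choice. Moreover, onto
  every small type there exists a surjection from a small projective type.
\end{lemma}
\begin{proof}
  Any two nonempty down-sets of a linear order meet. So a proposition is either empty
  or has empty negation, which gives weak excluded middle.

  A coproduct of representable presheaves on $\dn w$ remains such a coproduct on
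  restriction to $\dn v$, because $P$ is linear. A map onto it with inhabited fibres is
  surjective on components at every world. It has a section, by the Yoneda lemma and
  choice in the metatheory. So coproducts of representables are projective, and $\Nat$
  is one of them.

  Let $A$ be $\alpha$-tame on $\dn w$, and let $R$ be as in Lemma~\ref{lem:uniform}.
  Take one copy of the representable at $r$ for each $r\in R$ and each component of
  $A(r)$. The coproduct of these is $\alpha$-tame and maps onto $A$.
\end{proof}

\section{The gap axiom in the tame model}\label{sec:model}

The down-sets of $P$ form a complete chain. For $b\in\mathbb Z$ and $\beta<\kappa$, put
\[ L(b,\beta)=\{v\mid v<(b,\beta)\},\qquad
   G_b=\bigcup_{\beta<\kappa}L(b,\beta)=\bigcap_{\alpha<\kappa}\dn(b,\alpha^*). \]
We call the down-sets $G_b$ the \emph{gaps}.

\begin{lemma}\label{lem:omega}
  The elements of $\Omega$ at a world $w$ are the down-sets $D\subseteq\dn w$ that are
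  not gaps.
\end{lemma}
\begin{proof}
  Suppose that $D$ is not a gap. For each $b$ there is then some $\beta$ such that $D$
  omits $(b,\beta)$ or contains $(b,\beta^*)$. Let $\alpha<\kappa$ bound these countably
  many ordinals. Each interval from $(b,\alpha)$ to $(b,\alpha^*)$ lies inside or
  outside $D$, so $D$ is $\alpha$-tame.

  If instead $D=G_b$, then $(b,\alpha^*)\le w$ for all large $\alpha$. The set $D$
  contains $(b,\alpha)$ and omits $(b,\alpha^*)$, so it is not $\alpha$-constant.
\end{proof}

Let $F$ be a monotone and inflationary map on the down-sets of $P$ that sends non-gaps
to non-gaps. Being a monotone map of a chain, it preserves binary meets. Hence
\[ F(D\cap\dn v)\cap\dn v=F(D)\cap\dn v, \]
and the maps $D\mapsto F(D)\cap\dn w$ define a function $\Omega\to\Omega$ in the model.
If $F$ is idempotent, this function is a nucleus.

Our nuclei are built from the Cantor--Bendixson derivative of Simmons \cite{Sim82}.
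This makes them definable, which will matter in Section~\ref{sec:formal}. For a down-set
$D$ and $i\in\Nat$, put
\begin{gather*}
  \delta D=\{w\mid v\in D\text{ for all }v<w\},\qquad
  \ell D=\bigcup_{n\in\Nat}\delta^nD,\\
  J_i(D)=\bigcap\{\delta^i\ell E\mid E\text{ a down-set with }D\subseteq\delta^i\ell E\}.
\end{gather*}
Thus $\delta$ adds to $D$ the least world outside it, if there is one. Each $J_i$ is
monotone, inflationary and idempotent. The \emph{finite part} of an ordinal is the
number $n$ for which it equals $\lambda+n$, with $\lambda$ zero or a limit.

\begin{lemma}\label{lem:J}
  Let $b\in\mathbb Z$ and $i\in\Nat$.
  \begin{enumerate}
    \item $J_i$ sends non-gaps to non-gaps.
    \item $J_i$ fixes $\dn(b,\lambda^*)$ for every limit ordinal $\lambda<\kappa$.
    \item If the finite part of $\beta$ is not $i$, then $(b,\beta)\in J_i(L(b,\beta))$.
  \end{enumerate}
\end{lemma}
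\begin{proof}
  (1) If $D\subsetneq G_b$, then $D\subseteq L(b,\beta)$ for some $\beta$. Therefore
  \[ J_i(D)\subseteq\delta^i\ell L(b,\beta)=L(b,\beta+\omega+i)\subsetneq G_b. \]
  So $J_i(D)=G_b$ forces $D=G_b$.

  (2) There is no least world above $(b,\lambda^*)$. So this down-set is fixed by
  $\delta$, hence by $\delta^i\ell$ and by $J_i$.

  (3) It suffices to show that $L(b,\beta)$ is not of the form $\delta^i\ell E$. If
  $\ell E$ is fixed by $\delta$, then so is $\delta^i\ell E$, whereas $L(b,\beta)$ is
  not. Otherwise there is a least world $v$ outside $\ell E$, and the sequence
  $\delta^nE$ is strictly increasing. So $\ell E$ has no greatest element, and $v$ has no
  immediate predecessor. The only such worlds are the $(b',\lambda)$ with $\lambda$ a
  limit ordinal. Hence $\delta^i\ell E=L(b',\lambda+i)$, and $\lambda+i\ne\beta$.
\end{proof}

By part (1), the maps $J_i$ define a sequence $(j_i)$ of nuclei on $\Omega$ in the tame
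model.

\begin{theorem}\label{thm:gap}
  The sequence $(j_i)$ witnesses the gap axiom in the tame model.
\end{theorem}
\begin{proof}
  We must show that no world $w$ forces every proposition to have an interpolant.
  Suppose that $w$ does. Choose a block $b$ lying entirely below $w$, and let
  $p=L(b,0)$. By Lemma~\ref{lem:omega}, there is a down-set $m\subseteq\dn w$, not a gap,
  that $w$ forces to be an interpolant for $p$.

  By \ref{I1}, we have $L(b,0)\subseteq m$. For each limit ordinal $\lambda<\kappa$, the
  down-set $\dn(b,\lambda^*)$ is not a gap and contains $p$. It is stable by
  Lemma~\ref{lem:J}(2), so it contains $m$ by \ref{I3}. Hence $m\subseteq G_b$. Since
  $m\ne G_b$, we get $m=L(b,\beta)$ for some $\beta<\kappa$.

  Let $n$ be the finite part of $\beta$. By Lemma~\ref{lem:J}(3), the world $(b,\beta)$
  forces $j_i(m)$ for all $i\ne n$. By \ref{I2}, it forces $m$. But
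  $(b,\beta)\notin L(b,\beta)$, a contradiction.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
  There is a model of univalent type theory, with universes closed under $W$-types,
  pushouts, truncations and set quotients, that satisfies countable choice, weak
  excluded middle, and the following statements.
  \begin{enumerate}
    \item On every locale with a small basis and a point, there are two nuclei with no
      join.
    \item There are two sublocales of $\pt$ with no product, and two overt locales with
      two-element bases with no product.
    \item There are two maps between locales with countable bases that have no equalizer.
    \item There is a sublocale of $Q$ that has no product with the Baire locale.
  \end{enumerate}
  Statements (2)--(4) hold in every full subcategory of $\Loc$ that contains the locales
  with small bases.
\end{theorem}
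\begin{proof}
  Take the tame model. Theorem~\ref{thm:model} and Lemma~\ref{lem:choice} give the general
  properties. By Theorem~\ref{thm:gap}, the results of Section~\ref{sec:gap} apply. The
  four statements are then Theorem~\ref{thm:joins}, Theorems \ref{thm:products}
  and~\ref{thm:overt}, Theorem~\ref{thm:equalizers}, and Theorem~\ref{thm:baire}.
\end{proof}

With resizing, all these joins and limits exist, and resizing holds in the simplicial
model. Their existence is therefore independent of predicative univalent foundations.

\section{Formal topologies}\label{sec:formal}

Formal topology is usually developed either in Martin-L\"of type theory or in
constructive set theory. Neither case follows literally from Theorem~\ref{thm:main}. In
the first, covers need not be propositions. In the second, they must be given by
formulas.

\subsection{Martin-L\"of type theory}

Here a formal topology is a small type with a cover relation $a\lhd U$ between its
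elements and its $\UU_0$-valued families. The relation takes values in $\UU_0$. The
families, preordered by $\lhd$, form a frame up to mutual covering, and morphisms act as
frame homomorphisms.

\begin{theorem}\label{thm:mltt}
  Martin-L\"of type theory with universes and $W$-types does not prove that any two
  formal topologies have a product.
\end{theorem}
\begin{proof}
  We argue in the tame model. For a nucleus $j$ on $\Omega$, regard $\pt_j$ as the formal
  topology on the unit type with $\star\lhd U\is j(\|U(\star)\|)$. For a small type $A$
  and a formal topology $E$, let $A_E$ be the join of an $A$-indexed family of copies
  of~$1$.

  Suppose that $E$ is a product of $\pt_{j_0}$ and $\pt_{j_1}$. Given $p:\Omega$, let $A$
  be the small type $1\lhd p_E$, and put $m\is\|A\|$. Clearly $p$ implies $m$.

  Suppose that $j_i(m)$ holds, where $i$ is $0$ or $1$. This says that
  $1\lhd A_{\pt_{j_i}}$, so the projection gives $1\lhd A_E$. By the definition of $A$ we
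  have $A_E\lhd p_E$. We obtain an element of $A$, and so $m$ holds. This proves
  \ref{I2}.

  If $q\ge p$ is stable, the map $\pt_{\bn_q}\to E$ turns an element of $A$ into a proof of
  $\bn_q(p)$, and hence of $q$. So $m$ is an interpolant for $p$, contradicting
  Theorem~\ref{thm:gap}.
\end{proof}

\subsection{Constructive set theory}

In $\mathsf{CZF}$, a formal topology is a set together with a definable, set-valued
closure operator on its subsets, whose fixed points form a class frame \cite{Acz06}. The
definition may use parameters.

Let $\mathbb V$ be the cumulative hierarchy over $\UU_0$ in the tame model
\cite[Section~10.5]{HoTT}. It can be built from $W$-types and set replacement
\cite{Gyl18}. Its elements are the sets $\{f(a)\mid a:A\}$ with $A$ small and
$f:A\to\mathbb V$. The subsets of a set correspond to the $\Omega$-valued predicates on
its elements. By \cite[Section~10.5]{HoTT}, it satisfies extensionality, pairing, union,
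infinity, bounded separation and $\in$-induction. The proof of the next lemma follows
Aczel \cite{Acz86}.

\begin{lemma}\label{lem:czf}
  $\mathbb V$ satisfies $\mathsf{CZF}+\mathsf{REA}$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:choice}, every set has the form $a=\{f(x)\mid x:A\}$ with $A$ small
  and projective.

  For strong collection, suppose that $\forall u\in a\,\exists v\,\varphi(u,v)$. By
  projectivity there exists $h:A\to\mathbb V$ with $\varphi(f(x),h(x))$ for all $x$. Then
  $\{h(x)\mid x:A\}$ is the required set.

  Subset collection follows from fullness. Let $b=\{g(y)\mid y:B\}$. By projectivity,
  every total relation from $a$ to $b$ contains one of the total relations
  $\{\langle f(x),g(h(x))\rangle\mid x:A\}$, where $h:A\to B$. These form a set.

  For $\mathsf{REA}$, we may assume that $a$ is transitive and inhabited. Using the
  projectivity of $A$, choose for each $x:A$ a small projective type $B(x)$ that
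  enumerates $f(x)$. Let $W$ be the $W$-type of this family. Define $e:W\to\mathbb V$ by
  \[ e(\mathsf{sup}(x,h))\ \is\ \{e(h(y))\mid y:B(x)\}, \]
  and put $r\is\{e(t)\mid t:W\}$. This set is transitive. It includes $a$, by
  $\in$-induction and the projectivity of the $B(x)$. Given a total relation from
  $e(\mathsf{sup}(x,h))$ to $r$, projectivity provides $h':B(x)\to W$ choosing witnesses,
  and $e(\mathsf{sup}(x,h'))\in r$ collects them. So $r$ is regular.
\end{proof}

The map $\delta$ sends non-gaps to non-gaps, since $\delta D$ equals $D$ or has a greatest
element. It therefore defines a function $\delta:\Omega\to\Omega$, and $\ell$ is the
function $\ell p=\exists n.\,\delta^np$.

\begin{lemma}\label{lem:definable}
  In the tame model, for all $p:\Omega$ and $i:\Nat$,
  \[ \delta p\ \leftrightarrow\ \forall q:\Omega.\ q\vee(q\to p),\qquad
     j_i(p)\ \leftrightarrow\ \forall q:\Omega.\ (p\to\delta^i\ell q)\to\delta^i\ell q. \]
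\end{lemma}
\begin{proof}
  Let $p$ be the down-set $D$. A world $w$ forces the first formula if and only if, for
  all $v\le w$ and all non-gaps $E\subseteq\dn v$, either $v\in E$ or $E\subseteq D$. This
  holds if $w\in\delta D$. Conversely, taking $v=w$ and $E=\dn u$ shows that every $u<w$
  lies in $D$.

  A world $w$ forces the second formula if and only if, for all $v\le w$ and all non-gaps
  $E\subseteq\dn v$,
  \begin{equation}\label{eq:force}
    D\cap\dn v\subseteq\delta^i\ell E\quad\text{implies}\quad v\in\delta^i\ell E.
  \end{equation}
  Suppose that \eqref{eq:force} fails for some $v$ and $E$. Then $v\notin D$, so
  $D\subseteq\dn v$ and $D\subseteq\delta^i\ell E$. Hence $v\notin J_i(D)$, and so
  $w\notin J_i(D)$.

  Conversely, suppose that $w\notin J_i(D)$. Choose $E$ with $D\subseteq\delta^i\ell E$ and
  $w\notin\delta^i\ell E$. If $E$ is a gap $G_b$, then $\delta^i\ell E=G_b$, and we may
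  replace $E$ by $\dn(b,\lambda^*)$ for a large enough limit ordinal $\lambda$. Now $E$ is
  a non-gap contained in $\dn w$, and \eqref{eq:force} fails for $v=w$.
\end{proof}

\begin{theorem}\label{thm:czf}
  There is a model of $\mathsf{CZF}+\mathsf{REA}$ in which two formal topologies, defined
  without parameters, have no product.
\end{theorem}
\begin{proof}
  Take $\mathbb V$. Quantification over $\Omega$ is quantification over the subsets of
  $\{\emptyset\}$. So Lemma~\ref{lem:definable} defines $\delta$ by a formula of set
  theory. Recursion on $\omega$ and union then define $\ell$, and the lemma defines $j_0$
  and $j_1$. Thus $\pt_{j_0}$ and $\pt_{j_1}$ are formal topologies in $\mathbb V$. So is
  $\pt_{\bn_q}$, with parameter $q$.

  Any formal topology in $\mathbb V$ gives a locale with a small basis in the tame model,
  and morphisms give maps of locales. The proof of Theorem~\ref{thm:products} uses only
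  the two projections of a product and the maps into it from the locales $\pt_{\bn_q}$. It
  therefore rules out a product in $\mathbb V$ as well.
\end{proof}

\section{Summary and discussion}

We have shown that predicative univalent foundations prove neither that the nuclei on a
locale form a frame, nor that locales with small bases have binary products or equalizers.
The same model shows that products of arbitrary formal topologies cannot be constructed in
Martin-L\"of type theory or in $\mathsf{CZF}+\mathsf{REA}$. This has two consequences for
predicative point-free topology.
\begin{enumerate}
  \item The patch construction of \cite{AET} cannot be obtained by first forming the frame
    of all nuclei. That frame may fail to exist already for the one-point locale, which is
    a Stone locale.
  \item A small basis is enough for Heyting implications and right adjoints, but not for
    finite limits. Some further hypothesis, such as inductive generation, is needed. By
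    Theorem~\ref{thm:baire}, imposing inductive generation on only one factor of a product
    is not enough.
\end{enumerate}

The nuclei in our counterexamples are definable by unbounded quantification, but the
smallness of their values is a property of the model and not a theorem. We do not know
whether there are two locales, given by closed terms of type theory, whose product cannot be
constructed. A natural test case is the product of the smallest dense sublocale of the
Cantor locale with itself. It would also be of interest to characterize the locales whose
product with every locale with a small basis can be constructed predicatively.

\begin{thebibliography}{99}

\bibitem{Acz86}
P.~Aczel.
The type theoretic interpretation of constructive set theory: inductive definitions.
In \emph{Logic, Methodology and Philosophy of Science VII}, pages 17--49. North-Holland, 1986.

\bibitem{Acz06}
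P.~Aczel.
Aspects of general topology in constructive set theory.
\emph{Annals of Pure and Applied Logic}, 137:3--29, 2006.

\bibitem{AET}
I.~Arrieta, M.~H. Escard\'o and A.~Tosun.
The patch topology in univalent foundations.
arXiv preprint, February 2024.

\bibitem{CSSV}
T.~Coquand, G.~Sambin, J.~Smith and S.~Valentini.
Inductively generated formal topologies.
\emph{Annals of Pure and Applied Logic}, 124:71--106, 2003.

\bibitem{Cur10}
G.~Curi.
On some peculiar aspects of the constructive theory of point-free spaces.
\emph{Mathematical Logic Quarterly}, 56:375--387, 2010.

\bibitem{Gyl18}
H.~R. Gylterud.
From multisets to sets in homotopy type theory.
\emph{Journal of Symbolic Logic}, 83:1132--1146, 2018.

\bibitem{Isb72}
J.~R. Isbell.
Atomless parts of spaces.
\emph{Mathematica Scandinavica}, 31:5--32, 1972.

\bibitem{Joh82}
P.~T. Johnstone.
\emph{Stone Spaces}.
Cambridge University Press, 1982.

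\bibitem{dJE23}
T.~de~Jong and M.~H. Escard\'o.
On small types in univalent foundations.
\emph{Logical Methods in Computer Science}, 19(2):8, 2023.

\bibitem{Lub05}
R.~S. Lubarsky.
Independence results around constructive ZF.
\emph{Annals of Pure and Applied Logic}, 132:209--225, 2005.

\bibitem{Sam87}
G.~Sambin.
Intuitionistic formal spaces: a first communication.
In \emph{Mathematical Logic and its Applications}, pages 187--204. Plenum, 1987.

\bibitem{Shu19}
M.~Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem{Sim82}
H.~Simmons.
An algebraic version of Cantor--Bendixson analysis.
In \emph{Categorical Aspects of Topology and Analysis}, Lecture Notes in Mathematics 915,
pages 310--323. Springer, 1982.

\bibitem{Tos26}
A.~Tosun.
\emph{Constructive and Predicative Locale Theory in Univalent Foundations}.
arXiv:2603.01308, 2026.

\bibitem{Uem19}
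T.~Uemura.
Cubical assemblies, a univalent and impredicative universe and a failure of propositional
resizing.
In \emph{TYPES 2018}, LIPIcs 130, pages 7:1--7:20, 2019.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
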